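# A linear convergence theorem for doubly incompressible laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact hyperbolizable 3-manifold and $\mathcal D(M)$ Lecuire's extension of the Masur domain. We prove that the length of a lamination $\lambda\in\mathcal D(M)$ bounds the size of every discrete faithful representation of $\pi_1(M)$ linearly, and locally uniformly in $\lambda$. This holds in every dimension, and more generally for uniformly small actions on Gromov hyperbolic spaces. In that generality the inequality characterizes $\mathcal D(M)$. We also prove that length is jointly continuous in the lamination and the action, up to and including the Morgan–Shalen boundary.

## 1. Introduction

Let $M$ be a compact connected orientable 3-manifold with $\chi(\partial M)<0$ whose interior has a complete hyperbolic metric. The boundary may be compressible and may contain tori. Let $G=\pi_1(M)$, and let $S$ be the union of the non-toral boundary components. Lecuire [L] introduced the open set of *doubly incompressible* laminations
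$$\mathcal D(M)=\{\lambda\in\mathcal{ML}(S):\ \inf_E i(\lambda,\partial E)>0\},$$
where $E$ ranges over the essential discs and annuli of $M$. We write $|\lambda|$ for the support of $\lambda$.

### Previous results

Suppose that $\lambda_n\to\lambda\in\mathcal D(M)$, that $\rho_n:G\to\mathrm{Isom}(\mathbb H^3)$ are discrete and faithful with quotients homeomorphic to $\operatorname{int}M$, and that the lengths $\ell_{\rho_n}(\lambda_n)$ are bounded.

* Lecuire [L, Theorem 6.6] proved that $(\rho_n)$ subconverges up to conjugacy, provided that $|\lambda_n|\to|\lambda|$ in the Hausdorff topology. This built on Thurston's double limit theorem [T] and on work of Otal [Ot] and Kleineidam–Souto [KS].
* Kim, Lecuire and Ohshika [KLO, Theorem 2] removed the Hausdorff hypothesis for convex cocompact uniformizations of $M$, so in particular for $M$ without boundary tori. This is the strongest published version I know of that allows compressible boundary. They remark that it should hold for all discrete faithful representations, and that its Teichmüller space version [KLO, Theorem 1] should hold with rank two cusps.

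Joint continuity of length under algebraic convergence in $\mathbb H^3$ is due to Brock [Br] for incompressible boundary. Ohshika [Oh, Theorem 3.6] treats compressible boundary when the limit lamination is maximal, connected and in the Masur domain. There are related continuity theorems for currents, for very small tree actions of free groups [KL] and for a fixed action with bounded backtracking [CR].

### New results

A space is *$\delta$-hyperbolic* if its Gromov products satisfy $(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta$.

**Definition.** Let $\delta\ge0$ and $\kappa\ge3$. An isometric action $\rho$ of $G$ on a geodesic $\delta$-hyperbolic space $X$ is *$(\delta,\kappa)$-small* if, whenever $r>\delta$ and $d(p,q)\ge\kappa r$, any two elements of $G$ that move both $p$ and $q$ by at most $r$ commute.

The condition persists when $\delta$ is increased, and when the metric and $\delta$ are scaled together. By Lemma 2.3 it holds, with uniform constants, for all discrete faithful actions on Hadamard manifolds of a given dimension and given negative curvature pinching. It also holds, with $\delta=0$, for actions on $\mathbb R$-trees with abelian arc stabilizers.

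For a finite generating set $\Sigma$ of $G$, put
$$\|\rho\|=\inf_{x\in X}\max_{s\in\Sigma}d(x,sx).$$
Changing $\Sigma$ changes this by a bounded factor. Let $\ell_\rho(g)=\lim d(x,g^nx)/n$. In §5 we define $\ell_\rho(\lambda)$ for all $\lambda\in\mathcal{ML}(S)$. It is the usual length for weighted multicurves, and for laminations of $\mathcal D(M)$ realized by pleated surfaces.

**Theorem A.** *For every compact $K\subset\mathcal D(M)$ and every $\kappa$ there is $C>0$ such that*
$$C^{-1}\ell_\rho(\lambda)\ \le\ \|\rho\|\ \le\ C\big(\ell_\rho(\lambda)+\delta\big)$$
*for all $\lambda\in K$, all $\delta\geq 0$ and all $(\delta,\kappa)$-small actions $\rho$ of $G$.*

*Conversely, if $\lambda\notin\mathcal D(M)$, then for every $C$ the right-hand inequality fails, with $\delta=0$, for some action on a simplicial tree with trivial or cyclic edge stabilizers.*

**Theorem B.** *Let $\rho_n$ be $(\delta_n,\kappa)$-small actions on pointed spaces $(X_n,x_n)$, with $\delta_n$ bounded. Let $\rho$ be an isometric action on a pointed metric space $(X,x)$ such that $d(x_n,gx_n)\to d(x,gx)$ for all $g\in G$. If $\lambda_n\to\lambda\in\mathcal D(M)$, then $\ell_{\rho_n}(\lambda_n)\to\ell_\rho(\lambda)$.*

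Let $AH_d(M)$ be the space of conjugacy classes of all discrete faithful representations $G\to\mathrm{Isom}(\mathbb H^d)$.

**Corollary C.** *Let $d\ge3$.*

1. *Length is continuous on $AH_d(M)\times\mathcal D(M)$. For compact $K\subset \mathcal D(M)$ there is $C=C(K,d)$ with $\|\rho\|\le C(1+\ell_\rho(\lambda))$ on $AH_d(M)\times K$. In particular, if $\lambda_n\to\lambda\in\mathcal D(M)$ and $\ell_{\rho_n}(\lambda_n)$ is bounded, then $(\rho_n)$ subconverges in $AH_d(M)$.*
2. *Let $\rho_n\in AH_d(M)$ and $\varepsilon_n\to0$ satisfy $\varepsilon_n\ell_{\rho_n}(g)\to\ell_T(g)$ for all $g$, where $T$ is a nontrivial minimal $\mathbb R$-tree with abelian arc stabilizers. If $\lambda_n\to\lambda\in\mathcal D(M)$, then $\varepsilon_n\ell_{\rho_n}(\lambda_n)\to\ell_T(\lambda)>0$.*
3. *Let $\rho_n$ be geometrically finite uniformizations of $M$ with only rank two cusps. If their conformal boundaries converge in Thurston's compactification of $\mathcal T(S)$ to $[\lambda]$, with $\lambda\in\mathcal D(M)$, then $(\rho_n)$ subconverges in $AH_3(M)$.*

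Thus both extensions anticipated in [KLO] hold. Beyond them, compactness is replaced by a linear estimate with exact asymptotics, and the target need not be three-dimensional or even a manifold.

The main new tool is Theorem 4.1: along quasigeodesics, cancellation is sublinear, uniformly over all small actions. The strategy of showing that lost length forces backtracking, and that backtracking forces commutation, comes from [T] and [KLO]. We replace their area estimates by a counting argument. The facts we use from [L] are stated in §5. We do not use the convergence theorems of [L] or [KLO].

## 2. Preliminaries

By Thurston's hyperbolization theorem, we may fix a geometrically finite uniformization of $M$ with only rank two cusps. We denote this reference copy of $\mathbb H^3$ by $Y$, regard $G$ as a subgroup of $\mathrm{Isom}^+(Y)$, and fix $y\in Y$.

We use the following standard properties of this torsion-free Kleinian group.

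* The centralizer of $g\ne1$ is the unique maximal abelian subgroup containing $g$. It is either cyclic and loxodromic, or parabolic of rank two.
* If $g\neq1$ commutes with $aga^{-1}$, then $a$ commutes with $g$.
* Virtually nilpotent subgroups are abelian.
* Translation lengths of loxodromic elements are bounded below by some $\tau_0>0$.

Fix $\delta_0\ge1$ such that all CAT($-1$) spaces are $\delta_0$-hyperbolic. The next two lemmas are standard. The second is Frink's chain inequality; compare [BH, III.H.3].

**Lemma 2.1.** *In a $\delta$-hyperbolic space, suppose that $(z_{i-1}|z_{i+1})_{z_i}\le P$ and $d(z_i,z_{i+1})\ge2P+2\delta+\eta$ for all $i$, where $\eta>0$. Then $d(z_0,z_n)\ge n\eta$.*

*Proof.* We show by induction that $(z_0|z_{i+1})_{z_i}\le P+\delta$. The case $i=0$ is trivial. The case $i-1$ gives
$$(z_0|z_{i-1})_{z_i}=d(z_{i-1},z_i)-(z_0|z_i)_{z_{i-1}}>P+\delta.$$
The case $i$ follows, since $P\ge\min\{(z_{i-1}|z_0)_{z_i},(z_0|z_{i+1})_{z_i}\}-\delta$. Hence $d(z_0,z_{i+1})\ge d(z_0,z_i)+\eta$. ∎

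**Lemma 2.2.** *For points $o,z_0,\dots,z_n$ of a $1$-hyperbolic space, with $n\geq 1$,*
$$2^{-(z_0|z_n)_o/2}\le2\sum_{i=0}^{n-1}2^{-(z_i|z_{i+1})_o/2}.$$

*Proof.* The function $q(z,z')=2^{-(z|z')_o/2}$ satisfies $q(z,z'')\le\sqrt2\max\{q(z,z'),q(z',z'')\}$. Let $s=\sum q(z_i,z_{i+1})$. Choose $i$ so that the terms before the $i$-th, and the terms after it, each sum to at most $s/2$. By induction on $n$, the numbers $q(z_0,z_i)$, $q(z_i,z_{i+1})$ and $q(z_{i+1},z_n)$ are at most $s$, where we omit any empty subchain. So $q(z_0,z_n)\le2s$. ∎

The next lemma is the commutator argument of Bestvina [Be] and Paulin [P].

**Lemma 2.3.** *A discrete faithful action of $G$ on a $d$-dimensional Hadamard manifold with curvature in $[-b^2,-1]$ is $(\delta_0,\kappa)$-small, with $\kappa=\kappa(d,b)$. An action on an $\mathbb R$-tree whose pointwise arc stabilizers are abelian is $(0,40)$-small.*

*Proof.* In the manifold case, choose $\eta>0$ with $6\eta$ below the Margulis constant. Exponential convergence of geodesics in CAT($-1$) spaces gives $c=c(\eta)\geq 1$ with the following property. Let $r\ge1$, let $\sigma:[-T,T]\to X$ be a geodesic with $T\ge10cr$, and let $g$ move both endpoints by at most $r$. Then there is $t_g$ with $|t_g|\le cr$ and
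$$d(g\sigma(t),\sigma(t+t_g))\le\eta\qquad\text{for }|t|\le T-cr.$$
In a tree this holds for every $r>0$, with $\eta=0$ and $c=2$.

Let $g,g'$ be two such elements and put $w=[g,g']$. The elements $w$, $gwg^{-1}$ and $g'wg'^{-1}$ are words of length at most six in $g,g'$ with zero exponent sums. In the manifold case they move $\sigma(0)$ by at most $6\eta$, so they generate a virtually nilpotent group. In the tree case they fix $\sigma([-r,r])$ pointwise. In either case they commute.

If $w\ne1$, then $g$ and $g'$ therefore lie in the abelian centralizer of $w$, which forces $w=1$. So $g$ and $g'$ commute, and $\kappa=20c$ works. ∎

In particular, the action on $Y$ is $(\delta_0,\kappa_0)$-small for some $\kappa_0$.

## 3. Nested subpaths in an abelian coset

From now on $\Sigma$ is a finite symmetric generating set containing $1$. A *$Q$-path* is a finite sequence $(g_i)$ in $G$ with
$$g_i^{-1}g_{i+1}\in\Sigma,\qquad d_Y(g_iy,g_jy)\ge|i-j|/Q-Q.$$

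**Lemma 3.1.** *There is $N_0=N_0(\Sigma,Q)$ with the following property. Let $(g_i)$ be a $Q$-path, let*
$$i_{N_0}<\dots<i_1\le j_1<\dots<j_{N_0},$$
*and put $W_k=g_{i_k}^{-1}g_{j_k}$. If the elements $W_kW_1^{-1}$ commute pairwise, then there are $k<l$ such that*
$$a=g_{i_k}g_{i_l}^{-1}\qquad\text{and}\qquad b=g_{j_l}g_{j_k}^{-1}$$
*are positive powers of one element of $G$.*

*Proof.* We work in $Y$. By the Morse lemma there are $R=R(\Sigma,Q)$, a complete geodesic $\sigma$ and real numbers $t_i$ such that $d(g_iy,\sigma(t_i))\le R$. We may also assume that every segment $[g_iy,g_jy]$ lies in the $R$-neighbourhood of $Gy$.

There is a universal constant $c_0$ with the following property. If $\pi$ is the projection to a geodesic and $d(\pi z,\pi z')\ge c_0$, then $[z,z']$ passes within $c_0$ of $\pi z$ and of $\pi z'$, and
$$d(z,z')\ge d(z,\pi z)+d(\pi z,\pi z')+d(\pi z',z')-c_0.\tag{1}$$
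Put $c=2c_0+3R+\delta_0$.

We have $|t_j-t_i|\ge|j-i|/Q-Q-2R$, while $|t_{i+1}-t_i|$ is uniformly bounded. So, after orienting $\sigma$ suitably, there is $J=J(\Sigma,Q)\geq 2$ such that $t_j-t_i\ge10c$ whenever $j-i\ge J$. From now on consider only indices $k$ divisible by $J$, and write $p_k=t_{i_k}$ and $q_k=t_{j_k}$.

The distance $d(y,W_ky)$ differs from $q_k-p_k$ by at most $2R$, so these $W_k$ are distinct. They lie in one coset $AW_1$ of a maximal abelian subgroup $A$.

*Suppose $A$ is parabolic.* Use the upper half-space model in which $A$ fixes $\infty$ and its shortest translation has Euclidean length $1$. The injectivity radius of $Y/G$ is bounded below on the image of the $R$-neighbourhood of $Gy$. That neighbourhood therefore lies below a height $H$ depending only on $R$.

A geodesic segment below height $H$ has horizontal extent at most $2H$. Apply this to $[y,W_ky]$. The horizontal projections of the points $W_ky$ lie in a disc of radius $2H$. They are $1$-separated, since the $W_ky$ are distinct points of one $A$-orbit. This bounds the number of indices, so this case does not occur if $N_0$ is large.

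*Suppose $A=\langle\gamma\rangle$ is loxodromic.* Let $\tau\ge\tau_0$ be the translation length of $\gamma$, and let $\pi$ be the projection to its axis. The points $\pi W_ky$ are $\tau$-separated. Put $e=\kappa_0(\tau+2c)+11c$. At most $2e/\tau+1$ of these points lie within $e$ of $\pi y$, and this number is bounded independently of $\gamma$. So, if $N_0$ is large, there are $k<l$ with
$$d(\pi y,\pi W_ny)\ge e\qquad\text{for }n\in\{k,l\}.$$

Let $\alpha=d(y,\pi y)$ and $\beta=d(W_1y,\pi W_1y)$, and put $u=\pi y$ and $v=W_1^{-1}\pi W_1y$. Since $\pi$ commutes with $A$, we have $\pi W_ny=W_nv$. For $n\in\{k,l\}$, the points
$$u_n=g_{i_n}u,\qquad v_n=g_{j_n}v$$
are therefore the projections of $g_{i_n}y$ and $g_{j_n}y$ to the axis of $\gamma_n=g_{i_n}\gamma g_{i_n}^{-1}$. They lie at distances $\alpha$ and $\beta$ from those points, respectively.

The segments $[g_{i_n}y,g_{j_n}y]$ and $\sigma([p_n,q_n])$ are $R$-close. It follows that
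$$d(u_n,\sigma(p_n+\alpha))\le c,\qquad d(v_n,\sigma(q_n-\beta))\le c.\tag{2}$$
By (1), $(q_n-\beta)-(p_n+\alpha)\ge e-c$. Thus
$$p_l+\alpha<p_k+\alpha<q_k-\beta<q_l-\beta,\tag{3}$$
where all gaps are at least $10c$ and the middle gap is at least $\kappa_0(\tau+2c)$.

By (2) and convexity, the points $\sigma(p_k+\alpha)$ and $\sigma(q_k-\beta)$ lie within $c$ of the axes of both $\gamma_k$ and $\gamma_l$. Both elements move both points by at most $\tau+2c$. They commute, because the action on $Y$ is $(\delta_0,\kappa_0)$-small.

Since $\gamma_k=a\gamma_la^{-1}$, we get $a\in\langle\gamma_l\rangle$ and $\gamma_k=\gamma_l$. Moreover
$$ab=g_{i_k}(W_lW_k^{-1})g_{i_k}^{-1}\tag{4}$$
lies in $\langle\gamma_k\rangle$, so $b$ does too. By (2) and (3), the points $u_l,u_k,v_k,v_l$ occur in this order on the common axis. Since $au_l=u_k$ and $bv_k=v_l$, the elements $a$ and $b$ translate in the same direction. ∎

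## 4. Uniformly sublinear cancellation

**Theorem 4.1.** *Given $\Sigma$, $Q$, $\kappa$ and $\varepsilon>0$, there is $m_0$ with the following property. Take any $(1,\kappa)$-small action of $G$ on a space $X$, and any $x\in X$ with $d(x,sx)\le1$ for all $s\in\Sigma$. Let $m\ge m_0$ and $N=nm$, let $g_0,\dots,g_N$ be a $Q$-path, and put $x_i=g_ix$. Then*
$$\sum_{l=0}^{n-1}d(x_{lm},x_{(l+1)m})\le d(x_0,x_N)+\varepsilon N.$$

*Proof.* We use integer parameters $\Lambda,\nu\ge1$, to be chosen at the end, and set
$$r=8+4\log_2\Lambda,\qquad B=\lceil2\kappa r\rceil+1.$$
Note that $B-1\ge6r$.

Let $h(i)=d(x_0,x_i)$. Then $|h(i+1)-h(i)|\le1$ and $(x_i|x_{i+1})_{x_0}\ge h(i)-1$. For $p<q$, Lemma 2.2 gives
$$(x_p|x_q)_{x_0}\ge-3-2\log_2\sum_{i=p}^{q-1}2^{-h(i)/2}.\tag{5}$$

**Step 1: excursions.** For an integer $t\ge1$, an *excursion of level $t$* is a maximal interval $I=[i,j]$ of $\{0,\dots,N\}$ on which $h\ge t$, provided that $j<N$. At both endpoints, $h$ lies in $[t,t+1)$. Any two excursions are nested or disjoint.

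Define the weight of $I$ by
$$w(I)=\sum_{p\in I}2^{-(h(p)-t)/2}.$$
Each time lies in at most one excursion of each level. Summing a geometric series gives
$$\sum_Iw(I)\le\frac{N}{1-2^{-1/2}}\le4N.\tag{6}$$

Call $I$ *light* if $w(I)\le\Lambda$. For a light excursion, (5) gives $(x_p|x_q)_{x_0}\ge t-3-2\log_2\Lambda$ for all $p,q\in I$. Hence, if $e$ is an endpoint of $I$ and $q\in I$,
$$h(q)-h(e)\le d(x_e,x_q)\le h(q)-h(e)+r.\tag{7}$$
Taking $e$ to be the higher endpoint and $q$ the other one, we obtain
$$d(x_i,x_j)\le r.\tag{8}$$

**Step 2: few marked excursions are bad.** Call the multiples of $m$ *marked times*, and call an excursion *marked* if it contains a marked time. A marked excursion $I$ of level $t$ is *good* if:

* (a) there is an excursion $I^+\subset I$ of level $t+B$ containing all the marked times of $I$;
* (b) $I$ and $I^+$ are light;
* (c) $I\setminus I^+$ has at most $\nu$ elements.

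The excursion $I^+$ is unique if it exists, and it determines $I$. We count the marked excursions that fail each condition in turn.

(a) The sets of marked times of marked excursions are pairwise nested or disjoint, and they are nonempty subsets of a set with at most $n$ elements. So there are at most $2n$ such sets. The excursions with a given set of marked times form a chain with consecutive levels, and all but the top $B$ of them satisfy (a). Thus (a) fails at most $2nB$ times.

(b) By (6), at most $4N/\Lambda$ excursions are not light. Thus (b) fails at most $8N/\Lambda$ times.

(c) Suppose a time $s$ lies in $I\setminus I^+$, to the left of $I^+$. The first marked time $p$ after $s$ lies in $I$, hence in $I^+$. Therefore
$$t\le\min_{[s,p]}h<t+B.$$
Given $s$, this leaves at most $B$ choices for $t$, and hence for $I$. The same argument applies on the right. So $\sum_I|I\setminus I^+|\le2BN$, and (c) fails at most $2BN/\nu$ times.

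**Step 3: each time lies in at most $N_1=N_0B|\Sigma|^{2\nu}$ good excursions.** Here $N_0$ is the constant of Lemma 3.1. For a good excursion $I=[i,j]$ of level $t$, write $I^+=[i^+,j^+]$, and define the *type* of $I$ to be
$$\big(t\bmod B,\ \ g_i^{-1}g_{i^+},\ \ g_j^{-1}g_{j^+}\big).$$
By (c), there are at most $B|\Sigma|^{2\nu}$ types.

If the claim fails, there are distinct good excursions $I_1\subset\dots\subset I_{N_0}$ of one type $(\bar t,u,v)$. Write $I_k=[i_k,j_k]$. Their levels differ, so their endpoints are strictly nested. Put $W_k=g_{i_k}^{-1}g_{j_k}$. Applying (8) to $I_k$ and to $I_k^+$ gives
$$d(x,W_kx)\le r,\qquad d(ux,W_kvx)\le r.$$
Thus $W_kW_1^{-1}$ moves both $W_1x$ and $W_1vx$ by at most $2r$. The distance between these two points is
$$d(x,vx)=d(x_{j_1},x_{j_1^+})\ge B-1\ge2\kappa r.$$
By smallness, the elements $W_kW_1^{-1}$ commute pairwise.

Take $k<l$ and $a,b$ as in Lemma 3.1. Since $a$ and $b$ are positive powers of one element, identity (4) gives the following bound on stable lengths in $X$:
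$$\ell(a)\le\ell(ab)=\ell(W_lW_k^{-1})\le2r.\tag{9}$$

We now bound $\ell(a)$ from below. The level of $I_k$ exceeds that of $I_l$ by at least $B$, and $I_k$ contains a marked time of $I_l$. Hence
$$I_l\supset I_l^+\supseteq I_k\supset I_k^+.$$
Put $z=x_{i_l}$ and $z'=x_{i_l^+}$. Since the types agree, $az=x_{i_k}$ and $az'=x_{i_k^+}$. So $z,z',az,az'$ correspond to the left endpoints of four nested light excursions, and (7) applies to each pair of them. This yields
$$d(z,az)\ge B-1,\qquad (z'|az)_z\ge B-1-\tfrac r2>r+1,$$
$$(a^{-1}z|z')_z=(z|az')_{az}\le r.$$
By hyperbolicity, the last two inequalities force $(a^{-1}z|az)_z\le r+1$. Lemma 2.1, applied to the points $a^iz$, now gives
$$\ell(a)\ge(B-1)-2(r+1)-2\ge4r-4>2r.$$
This contradicts (9), and proves the claim.

**Step 4: summation.** By Steps 2 and 3, the number $Z$ of marked excursions satisfies
$$Z\le nN_1+2nB+8N/\Lambda+2BN/\nu.$$
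Let $p<N$ be a marked time and let $\mu=\min_{[p,p+m]}h$. By (5),
$$d(x_p,x_{p+m})\le h(p+m)-h(p)+2\big(h(p)-\mu\big)+6+4\log_2m.$$
Each integer $t$ with $\mu<t\le h(p)$ is the level of an excursion whose last marked time is $p$. There are at least $h(p)-\mu-1$ such integers. Summing over $p$, we get
$$\sum_{l=0}^{n-1}d(x_{lm},x_{(l+1)m})\le h(N)+2Z+n(8+4\log_2m).$$
The right side is at most
$$d(x_0,x_N)+N\left(\frac{16}{\Lambda}+\frac{4B}{\nu}+\frac{2N_1+4B+8+4\log_2m}{m}\right).$$
Choose $\Lambda$ so that the first term in the bracket is below $\varepsilon/3$. This fixes $B$. Choose $\nu$ to do the same for the second term. This fixes $N_1$. Finally choose $m_0$ so that the third term is below $\varepsilon/3$ for all $m\geq m_0$. None of these choices depends on the action or on the path. ∎

## 5. Laminations and their lengths

Fix a hyperbolic metric on $S$, and identify $M$ with a smooth compact core of $Y/G$. Let $\hat S\subset\tilde M\subset Y$ be the preimage of $S$. The inclusion $\hat S\to Y$ is Lipschitz on each component, with a uniform constant. A *lifted leaf* of a lamination is a unit speed geodesic $c:\mathbb R\to\hat S$ that projects to a leaf.

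A leaf is *homoclinic* if a lift contains two sequences of points whose distance along the leaf tends to infinity while their distance in $\tilde M$ stays bounded. Call $\lambda$ *exceptional* if $M=P\times[0,1]$ for a pair of pants $P$ and $|\lambda|=\partial P\times\{1/2\}$.

Besides the openness of $\mathcal D(M)$ [L, Lemma 4.1], we use three results of Lecuire. Let $\lambda\in\mathcal D(M)$.

* **(L1)** [L, Theorem 5.1]. The lamination $\lambda$ is realized by a pleated surface in $Y/G$ homotopic to the inclusion of $S$. In particular, its lifted leaves are quasigeodesics in $Y$.
* **(L2)** [L, Lemma 3.6]. If $\lambda$ is not exceptional, it intersects transversely every geodesic lamination that contains a homoclinic leaf.
* **(L3)** [L, Proposition 6.1]. Let $G$ act minimally on an $\mathbb R$-tree $T$, not a point, with virtually abelian arc stabilizers. Then some component $\lambda^1$ of $\lambda$ is *realized* in $T$. That is, if $S^1$ is the component of $S$ containing $\lambda^1$, there is a continuous $\pi_1(S^1)$-equivariant map from the universal cover of $S^1$ to $T$ that is injective on each lift of a leaf of $\lambda^1$.

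### Nearby leaves are uniform quasigeodesics

**Lemma 5.1.** *Every $\lambda\in\mathcal D(M)$ has a neighbourhood $U$ such that the lifted leaves of all laminations in $U$ are quasigeodesics in $Y$ with uniform constants.*

*Proof.* We first prove the following.

$(*)$ *If a geodesic lamination $\mathcal L$ contains $|\lambda|$, then no lifted leaf of $\mathcal L$ lies in a horoball of $Y$.*

If $\lambda$ is exceptional, each leaf of $\mathcal L$ lies in one of two pairs of pants whose inclusions in $M$ are homotopy equivalences. Since $G$ is then convex cocompact, the lifted leaves are quasigeodesics, and $(*)$ follows.

Suppose $\lambda$ is not exceptional. Let $\mathcal L_0$ be the union of the minimal sublaminations of $\mathcal L$. Add to $\lambda$ a transverse measure on each component of $\mathcal L_0\setminus|\lambda|$. The result lies in $\mathcal D(M)$, so by (L1) the lifted leaves of $\mathcal L_0$ are quasigeodesics. Every half-leaf of $\mathcal L$ lies in, or is asymptotic to, a leaf of $\mathcal L_0$ [CEG, §4.2]. So both halves of any lifted leaf of $\mathcal L$ are quasigeodesic rays.

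If the leaf lies in a horoball, both rays converge to its centre, so they are at finite Hausdorff distance. Bounded distance in $Y$ implies bounded distance in $\tilde M$, because $G$ acts properly on $Y$ and cocompactly on $\tilde M$. So the leaf is homoclinic. This contradicts (L2), and proves $(*)$.

We apply $(*)$ through the following observation. Suppose $\lambda_n\to\lambda$ and $c_n$ is a lifted leaf of $\lambda_n$. After translating by $G$ and passing to a subsequence, $c_n$ converges locally uniformly to a lifted leaf $c$ of a Hausdorff limit of the $|\lambda_n|$. This Hausdorff limit contains $|\lambda|$.

*Claim 1. There are $U$ and $R$ such that $c([a,b])$ lies within $R$ of $[c(a),c(b)]$, for all $a<b$ and all lifted leaves $c$ of laminations in $U$.*

Otherwise there are $\lambda_n\to\lambda$, lifted leaves $c_n$ and $a_n<0<b_n$ with the following property: the distance from $c_n(t)$ to $\sigma_n=[c_n(a_n),c_n(b_n)]$ attains its maximum $R_n$ over $[a_n,b_n]$ at $t=0$, and $R_n\to\infty$. Then $a_n\to-\infty$ and $b_n\to\infty$. Pass to a limit leaf $c$ as above. The convex sets $\sigma_n$ leave every compact set, so the functions $d(\cdot,\sigma_n)-R_n$ subconverge to a Busemann function. This function is nonpositive on $c$, contradicting $(*)$.

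*Claim 2. After shrinking $U$, there is $t_0>0$ such that $d_Y(c(t),c(t+t_0))\ge2R+2\delta_0+1$ for all such $c$ and all $t$.*

Otherwise there are $\lambda_n\to\lambda$ and lifted leaves $c_n$ with $d_Y(c_n(-n),c_n(n))$ bounded. By Claim 1, the sets $c_n([-n,n])$ have bounded diameter. So the limit leaf is bounded, again contradicting $(*)$.

By Claim 1, $(c(t-t_0)|c(t+t_0))_{c(t)}\le R$. Claim 2 and Lemma 2.1 then give $d_Y(c(t),c(t+kt_0))\ge k$ for all $k\geq 0$. The lemma follows. ∎

### Definition of length

We define length by subadditive averaging; compare the stable length of currents in [EPS].

Let $\phi_t$ be the geodesic flow on $T^1S$. A measured lamination $\lambda$ determines a $\phi_t$-invariant measure $\mu_\lambda$ on $T^1S$. Locally it is the product of the transverse measure and arc length, shared equally between the two orientations. Its mass is the length $\operatorname{len}(\lambda)$ on $S$, and $\lambda\mapsto\mu_\lambda$ is weak-$*$ continuous [Bo].

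Choose a continuous compactly supported function $\psi:\hat S\to[0,1]$ with $\sum_{g\in G}\psi(g^{-1}p)=1$ for all $p$. Say that $g$ is *near* $p$ if $\psi(g^{-1}p)>0$. Enlarge $\Sigma$ so that $g^{-1}g'\in\Sigma$ whenever $g$ and $g'$ are near points joined by a path of length at most $1$ in $\hat S$.

Let $\rho$ be an isometric action of $G$ on a pointed metric space $(X,x)$. For $v\in T^1S$, let $c$ be a lift to $\hat S$ of the geodesic with initial vector $v$. For integers $m\geq 1$, put
$$f_m(v)=\sum_{g,g'\in G}\psi(g^{-1}c(0))\,\psi(g'^{-1}c(m))\,d(gx,g'x).$$
This is continuous in $v$ and independent of the lift. The triangle inequality gives $f_{m+m'}\le f_m+f_{m'}\circ\phi_m$. We can therefore define
$$A_m(\rho,x,\lambda)=\frac1m\int f_m\,d\mu_\lambda,\qquad \ell_\rho(\lambda)=\lim_{m\to\infty}A_m(\rho,x,\lambda)=\inf_mA_m(\rho,x,\lambda).$$

Changing $x$ changes $f_m$ by an amount bounded independently of $m$, so $\ell_\rho(\lambda)$ does not depend on $x$. For a weighted multicurve $\sum w_i\gamma_i$ it equals $\sum w_i\ell_\rho(\gamma_i)$. Taking $m=1$ gives
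$$\ell_\rho(\lambda)\le\operatorname{len}(\lambda)\,\|\rho\|.\tag{10}$$

Suppose $F$ is a continuous equivariant map to $X$ from the universal cover of a component of $S$, and $\tilde c$ is a lift to that cover of the geodesic with initial vector $v$. By cocompactness,
$$f_m(v)=d\big(F\tilde c(0),F\tilde c(m)\big)+O(1),\tag{11}$$
uniformly in $v$ and $m$.

Theorem B, applied to a constant sequence of small actions, will show that on $\mathcal D(M)$ the function $\ell_\rho$ is the unique continuous extension of the length of weighted multicurves. So there it does not depend on our choices. If a pleated surface realizes $\lambda\in\mathcal D(M)$, we may use its induced metric on $S$, and (11) then shows that $\ell_\rho(\lambda)$ is the usual length.

**Lemma 5.2.** *If $G$ acts on an $\mathbb R$-tree $T$ with abelian arc stabilizers and no global fixed point, then $\ell_T(\lambda)>0$ for all $\lambda\in\mathcal D(M)$.*

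*Proof.* Since $G$ is finitely generated, we may replace $T$ by its minimal invariant subtree. Take $\lambda^1$ and a realization $F$ from (L3). For leaves of $\lambda^1$, compactness gives $\eta>0$ with $d(F\tilde c(0),F\tilde c(1))\ge\eta$. An injective path in a tree is a reparametrized geodesic, so $d(F\tilde c(0),F\tilde c(m))\ge m\eta$. By (11), $\ell_T(\lambda)\ge\eta\operatorname{len}(\lambda^1)>0$. ∎

### Uniform convergence of the averages

**Proposition 5.3.** *Every $\lambda\in\mathcal D(M)$ has a neighbourhood $U$ with the following property. For all $\kappa$ and $\varepsilon>0$ there is $m_1$ such that*
$$0\le A_m(\rho,x,\lambda')-\ell_\rho(\lambda')\le\varepsilon L$$
*whenever $m\ge m_1$, $\lambda'\in U$, the action $\rho$ is $(\delta,\kappa)$-small, and $L>0$ satisfies $L\ge\delta$ and $L\ge\max_{s\in\Sigma}d(x,sx)$.*

*Proof.* Take $U$ as in Lemma 5.1, small enough that $\operatorname{len}$ is bounded on it. Rescale $X$ so that $L=1$. The action is then $(1,\kappa)$-small.

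Let $v$ be tangent to a leaf of $\lambda'\in U$, with lifted leaf $c$, and choose $g_i$ near $c(i)$. The distances $d_Y(g_iy,c(i))$ are uniformly bounded. So finite parts of $(g_i)$ are $Q$-paths, with $Q$ depending only on $U$. By the choice of $\Sigma$,
$$|f_{j-i}(\phi_iv)-d(g_ix,g_jx)|\le2\qquad\text{for }i<j.$$
Given $\varepsilon'>0$, Theorem 4.1 therefore yields, for $m\ge m_0(\Sigma,Q,\kappa,\varepsilon')$ and all $n$,
$$\sum_{l=0}^{n-1}f_m(\phi_{lm}v)\le f_{nm}(v)+\varepsilon'nm+2n+2.$$
Integrate against the invariant measure $\mu_{\lambda'}$, divide by $nm$, and let $n\to\infty$. This gives
$$A_m(\rho,x,\lambda')\le\ell_\rho(\lambda')+(\varepsilon'+2/m)\operatorname{len}(\lambda').$$
The proposition follows by taking $\varepsilon'$ small and $m$ large. ∎

## 6. Proofs of the main results

### Proof of Theorem B

Choose $L>0$ bounding all the $\delta_n$ and all the $d(x_n,sx_n)$ for $s\in\Sigma$.

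For fixed $m$, only finitely many elements $g^{-1}g'$ occur in the definition of $f_m$. So the function $f_m$ of $(\rho_n,x_n)$ converges uniformly to that of $(\rho,x)$. Since $\mu_{\lambda_n}\to\mu_\lambda$, we get
$$A_m(\rho_n,x_n,\lambda_n)\longrightarrow A_m(\rho,x,\lambda).$$
By Proposition 5.3, for each $\varepsilon>0$ and all large $m$,
$$\limsup_{n\to\infty}\big|\ell_{\rho_n}(\lambda_n)-A_m(\rho,x,\lambda)\big|\le\varepsilon L.$$
Let $m\to\infty$, and then let $\varepsilon\to0$. ∎

### Proof of Theorem A

The left inequality follows from (10).

Suppose the right inequality fails for every $C$. Then there are $\lambda_n\in K$ and $(\delta_n,\kappa)$-small actions $\rho_n$ with
$$\|\rho_n\|>n\big(\ell_{\rho_n}(\lambda_n)+\delta_n\big).$$
Rescale so that $\|\rho_n\|=1$. Then $\delta_n\to0$ and $\ell_{\rho_n}(\lambda_n)\to0$. We may assume that $\lambda_n\to\lambda\in K$. Choose base points $x_n$ moved at most $2$ by every element of $\Sigma$.

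We now use the Bestvina–Paulin construction. For a nonprincipal ultrafilter $\omega$, the ultralimit $(T,x)$ of $(X_n,x_n)$ is geodesic and $0$-hyperbolic. So it is an $\mathbb R$-tree, and $G$ acts on it. Each point is moved at least $1$ by some element of $\Sigma$, so there is no global fixed point.

Suppose $g$ and $g'$ fix two distinct points $p=(p_n)$ and $q=(q_n)$ of $T$, and put $r=d(p,q)/(2\kappa)$. For $\omega$-almost all $n$, we have $r>\delta_n$ and $d(p_n,q_n)\ge\kappa r$, and both elements move $p_n$ and $q_n$ by at most $r$. So $g$ and $g'$ commute. Thus arc stabilizers are abelian.

Since $G$ is countable, there is a subsequence along which $d(x_n,gx_n)\to d(x,gx)$ for all $g$. Theorem B gives $\ell_T(\lambda)=\lim\ell_{\rho_n}(\lambda_n)=0$. This contradicts Lemma 5.2.

For the converse, let $E$ be an essential disc or annulus. Let $T_E$ be the simplicial tree dual to its preimage in $\tilde M$, with edges of length $1$. Its edge stabilizers are trivial or cyclic.

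The action has no global fixed point. Otherwise $E$ would separate $M$ and carry the fundamental group of one side. By irreducibility, that side would be a ball, or a solid torus on which $E$ is longitudinal, and $E$ would be boundary parallel. By Serre's lemma, some product of at most two elements of $\Sigma$ is therefore hyperbolic. Hence $\|T_E\|\ge1/2$.

For this action, $f_m(v)$ is at most a constant plus the number of transverse crossings of the geodesic segment of length $m$ starting at $v$ with the geodesic representatives of $\partial E\cap S$, counted with multiplicity. The $\mu_\lambda$-integral of this number is $m\,i(\lambda,\partial E)$. Therefore
$$\ell_{T_E}(\lambda)\le i(\lambda,\partial E),\qquad\|T_E\|\ge\tfrac12.\tag{12}$$
If $\lambda\notin\mathcal D(M)$, then $i(\lambda,\partial E)$ can be made arbitrarily small, so no constant $C$ works. ∎

### Proof of Corollary C

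**(1)** Continuity and the inequality follow from Lemma 2.3 and Theorems A and B. A sequence with $\|\rho_n\|$ bounded subconverges after conjugation, by Arzelà–Ascoli. Since $G$ is not virtually abelian, the limit is discrete and faithful, by the standard closedness theorem for such representations.

**(2)** Since $\ell_T\not\equiv0$ on $G$, we have $\|\rho_n\|\to\infty$. Start with any subsequence and rescale $\mathbb H^d$ by $1/\|\rho_n\|$. As in the proof of Theorem A, a further subsequence converges, in the sense of Theorem B, to an action on a tree $T'$ with abelian arc stabilizers and no global fixed point.

Translation lengths converge in this construction [Be, P], so $\ell_{\rho_n}(g)/\|\rho_n\|\to\ell_{T'}(g)$ for all $g$. Both $\ell_T$ and $\ell_{T'}$ are nonzero functions on $G$. Hence $\varepsilon_n\|\rho_n\|$ tends to some $\theta\in(0,\infty)$, and $\ell_T=\theta\ell_{T'}$ on $G$.

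By Theorem B and the density of weighted multicurves, $\ell_T=\theta\ell_{T'}$ on $\mathcal D(M)$ as well. Theorem B then gives $\varepsilon_n\ell_{\rho_n}(\lambda_n)\to\ell_T(\lambda)$ along the further subsequence. The first subsequence was arbitrary, so the whole sequence converges. The limit is positive by Lemma 5.2.

**(3)** We follow the reduction used in [KLO]. Let $\sigma_n\in\mathcal T(S)$ be the conformal boundaries. By Thurston [T, Theorem 2.2], convergence to $[\lambda]$ provides weighted multicurves $\lambda_n\to\lambda$ whose $\sigma_n$-lengths tend to $0$. Here we apply that theorem to each component of $S$ on which $\lambda\neq0$, and take $\lambda_n=0$ on the others.

By Theorem A and (12), there is $\eta>0$ with $i(\lambda_n,\partial E)\ge\eta$ for all large $n$ and all essential discs $E$. By the collar lemma, the $\sigma_n$-lengths of the curves $\partial E$ are uniformly bounded below. Very short closed geodesics are iterates of simple ones, and $G$ is torsion-free. So Dehn's lemma gives a uniform lower bound on the $\sigma_n$-lengths of all closed geodesics of $S$ that are null-homotopic in $M$.

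Canary [C] proved that such a bound implies $\ell_{\rho_n}(\gamma)\le R\,\ell_{\sigma_n}(\gamma)$ for all closed curves $\gamma$ on $S$, with $R$ depending only on the bound. Hence $\ell_{\rho_n}(\lambda_n)\to0$, and (1) applies. ∎
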